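\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathabx}

\newcommand{\sect}[1]{\refstepcounter{section}%
  \begin{center}{\sc \thesection. #1}\end{center}\nopagebreak}
\numberwithin{equation}{section}
\newtheoremstyle{scit}{8pt}{8pt}{\itshape}{\parindent}{\scshape}{.}{.5em}{}
\newtheoremstyle{scrm}{8pt}{8pt}{\normalfont}{\parindent}{\scshape}{.}{.5em}{}
\theoremstyle{scit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{scrm}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\refname}{\centerline{\normalfont\normalsize\scshape Bibliography}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\im}{Im}

\begin{document}

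\begin{center}
{\bf A RESOLVENT IDENTITY FOR THE ALTERNATING\\
DECOMPOSITIONS OF THE FREE ADDITIVE CONVOLUTION}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Lenczewski's theorem that the free additive
convolution of two compactly supported probability measures can be obtained
from their alternating orthogonal convolutions. It uses the definition of
freeness, one algebraic identity for the resolvent and the Cauchy--Schwarz
inequality. The error of each approximant is governed by a single alternating
product, whose $L^2$-norm telescopes. The argument is carried out at one
arbitrary point of the upper half-plane and needs no cumulants, R-transforms,
fixed point theorems or analytic continuation. It also yields an explicit
geometric rate of convergence, uniform on every half-plane $\im z\geq y_0>0$.
\end{abstract}

\sect{Introduction}

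The distribution of a sum of independent random variables is found by
multiplying Fourier transforms. For free random variables $X_1,X_2$ with
distributions $\mu,\nu$, the distribution $\mu\boxplus\nu$ of the sum,
introduced by Voiculescu \cite{V86}, is described instead by the transforms
\begin{equation}
G_\mu(z)=\int_{\mathbb R}\frac{\mu(dx)}{z-x},\qquad
F_\mu(z)=\frac{1}{G_\mu(z)},\qquad K_\mu(z)=z-F_\mu(z)
\end{equation}
on the open upper half-plane $\C^+$. The usual descriptions are implicit.
One either inverts $G_\mu$ and $G_\nu$ and adds R-transforms, or solves for
the subordination functions of Voiculescu \cite{V93} and Biane \cite{Bi}.
By contrast, the boolean convolution \cite{SW} and the monotone convolution
\cite{Mu} are explicit:
$K_{\mu\uplus\nu}=K_\mu+K_\nu$ and
$F_{\mu\vartriangleright\nu}=F_\mu\circ F_\nu$.

Lenczewski \cite{Len} obtained explicit formulas for $\mu\boxplus\nu$ by
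introducing the {\it orthogonal convolution} $\mu\vdash\nu$, which satisfies
\begin{equation}\label{orth}
K_{\mu\,\vdash\,\nu}(z)=K_\mu(z-K_\nu(z)),
\end{equation}
and its alternating iterates
\begin{equation}\label{iter}
\mu\vdash_0\nu=\mu,\qquad
\mu\vdash_m\nu=\mu\vdash(\nu\vdash_{m-1}\mu),\quad m\geq1 .
\end{equation}
His main result \cite[Theorem 9.3]{Len} says that, for compactly supported
$\mu$ and $\nu$,
\begin{align}
F_{\mu\,\boxplus\,\nu}(z)&=\lim_{m\to\infty}F_\mu(F_{\nu\,\vdash_m\mu}(z)),
\label{mono}\\
K_{\mu\,\boxplus\,\nu}(z)&=\lim_{m\to\infty}
\big(K_{\mu\,\vdash_m\nu}(z)+K_{\nu\,\vdash_m\mu}(z)\big)\label{bool}
\end{align}
uniformly on compact subsets of $\C^+$. The original proof cuts $X_1$ and
$X_2$ into infinitely many pieces on the free product of Hilbert spaces,
checks that suitable sums of the pieces are orthogonal, boolean independent or
monotone independent, and compares moments. This approach was streamlined and
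generalized by Liu \cite{Liu} and by Jekel and Liu \cite{JL}.

A second approach comes from the work of Belinschi and Bercovici \cite{BB},
who obtained the subordination functions as Denjoy--Wolff points of maps such
as $w\mapsto z-K_\nu(z-K_\mu(w))$; see also \cite{BMS}. As Davis, Jekel and
Wang point out \cite{DJW}, the iterates are the reciprocal Cauchy transforms of
the measures \eqref{iter}. To connect the fixed point with free random
variables one still needs the additivity of the R-transform, or the computation
behind it. The shortest such computation known to us is that of Haagerup
\cite{Ha} and Lehner \cite{Leh} (see \cite{CJ} for a recent use), in which the
resolvent of $X_1+X_2$ is expanded in alternating products of centered
resolvents of $X_1$ and $X_2$. A complete proof along these lines has three
stages. One solves the subordination equations, or inverts the Cauchy
transforms, near infinity. One then sums an infinite operator series there.
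Finally, one uses function theory to get convergence to the correct limit on
all of $\C^+$.

In this paper we keep the centered resolvents of Haagerup and Lehner and
dispense with all three stages. We evaluate these resolvents along the
{\it finite} iteration \eqref{iter} rather than at its fixed point. For
$R=(z-X_1-X_2)^{-1}$ and any $z\in\C^+$, this gives the exact identity
\begin{equation}\label{key}
R\big(X_1-K_{\mu\,\vdash_{n-1}\nu}(z)\big)
=c_1+c_2c_1+\ldots+c_n\cdots c_1+R\,X_{n+1}\,c_n\cdots c_1 ,
\end{equation}
where $X_j$ means $X_1$ or $X_2$ according to the parity of $j$, and $c_j$ is a
centered function of $X_j$. By freeness, the state $\varphi$ kills every term
on the right except the last one, and that term is geometrically small. Hence
\begin{equation}\label{ratio}
K_{\mu\,\vdash_m\nu}(z)\to\frac{\varphi(RX_1)}{\varphi(R)},\qquad
K_{\nu\,\vdash_m\mu}(z)\to\frac{\varphi(RX_2)}{\varphi(R)} .
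\end{equation}
The two limits add up to $K_{\mu\boxplus\nu}(z)$ because $R(X_1+X_2)=zR-1$.
This is \eqref{bool}, and \eqref{mono} follows at once. Quotients of the form
\eqref{ratio} are familiar from random matrix theory, where Pastur and
Vasilchuk \cite{PV} and Kargin \cite{Ka} used them to build approximate
subordination functions. Our contribution is the finite identity \eqref{key}
and the estimate of its remainder, which we have not seen in the literature.

Section 2 contains two standard facts, with proofs. In Section 3 we derive
\eqref{orth} from the operator definition of $\mu\vdash\nu$. The main argument
is in Section 4. In Section 5 we identify the limits \eqref{ratio} with the
transforms of the s-free convolutions of \cite{Len}, and in Section 6 we deduce
\eqref{mono} and \eqref{bool}. A reader who takes \eqref{orth} as a definition
and wants only these two formulas may omit Sections 3 and 5.

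\sect{Preliminaries}

Let ${\cal A}$ be a unital $C^*$-algebra with a state $\varphi$, which need not
be tracial or faithful. We call $a\in{\cal A}$ {\it centered} if
$\varphi(a)=0$. We write $\|a\|_2=\varphi(a^*a)^{1/2}$, so that the
Cauchy--Schwarz inequality reads $|\varphi(a^*b)|\leq\|a\|_2\|b\|_2$. If
$X=X^*$ has distribution $\mu$ and $u\in\C^+$, then
$\varphi((u-X)^{-1})=G_\mu(u)$. This number has negative imaginary part, so it
is nonzero and $F_\mu(u)\in\C^+$.

\begin{definition}
The {\it centered resolvent} of $X$ at $u\in\C^+$ is
$$c=F_\mu(u)(u-X)^{-1}-1 .$$
It is centered, and it belongs to the commutative unital $C^*$-algebra generated
by $X$. In particular, $\|c^*\|_2=\|c\|_2$.
\end{definition}

\begin{proposition}
The centered resolvent satisfies
\begin{align}
(u-X)c&=X-K_\mu(u),\label{c1}\\
\|c\|_2^2&=-\im K_\mu(u)/\im u,\label{c2}\\
\|c\|_2&\leq\|X\|_2/\im u.\label{c3}
\end{align}
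\end{proposition}

\begin{proof}
Equation \eqref{c1} restates the definition. Multiply it on the left by $c^*$,
apply $\varphi$ and take imaginary parts. Since $\varphi(c^*Xc)$ is real and
$\varphi(c^*)=0$, we get
$$(\im u)\|c\|_2^2=\im\varphi(c^*X)=-\im\varphi(Xc).$$
Now \eqref{c3} follows from the Cauchy--Schwarz inequality. Applying $\varphi$
to \eqref{c1} gives $\varphi(Xc)=K_\mu(u)-\varphi(X)$, and hence \eqref{c2}.
\end{proof}

Combining \eqref{c2} and \eqref{c3}, we recover the well-known bound
(cf.\ \cite{Ma})
\begin{equation}\label{c4}
0\leq-\im K_\mu(u)\leq\|X\|_2^2/\im u .
\end{equation}

Let $X_1,X_2\in{\cal A}$ be self-adjoint and let ${\cal A}_1,{\cal A}_2$ be the
unital $C^*$-algebras they generate. A product is {\it alternating} if its
factors come from ${\cal A}_1$ and ${\cal A}_2$ in turn, starting with either.
The variables $X_1,X_2$ are {\it free} if every nonempty alternating product of
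centered elements is centered. By norm approximation, it is equivalent to ask
this only of polynomials in $X_1$ and in $X_2$.

\begin{proposition}\label{norm}
If $X_1,X_2$ are free, the product $a_{n+1}a_n\cdots a_1$ is alternating and
$a_1,\ldots,a_n$ are centered, then
$\|a_{n+1}a_n\cdots a_1\|_2=\|a_{n+1}\|_2\|a_n\|_2\cdots\|a_1\|_2$.
\end{proposition}

\begin{proof}
Put $v=a_n\cdots a_1$ and $a=a_{n+1}$. Freeness gives
$\varphi\big(v^*(a^*a-\|a\|_2^2)v\big)=0$, that is,
$\|av\|_2=\|a\|_2\|v\|_2$. Now use induction.
\end{proof}

\sect{Orthogonal convolution}

From now on, $\mu$ and $\nu$ are compactly supported probability measures on
${\mathbb R}$. Let $x_1,x_2$ be the operators of multiplication by the variable
on ${\cal H}_1=L^2(\mu)$ and ${\cal H}_2=L^2(\nu)$. Let $\xi_i\in{\cal H}_i$ be
the constant function $1$, and let $P_i$ be the projection onto $\C\xi_i$.
Scalar products are linear in the first argument.

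\begin{definition}
Following \cite[Section 4]{Len}, we let $\mu\vdash\nu$ be the distribution of
the bounded self-adjoint operator $T=x_1\otimes P_2+(1-P_1)\otimes x_2$ in the
state given by the vector $\xi_1\otimes\xi_2$.
\end{definition}

The next statement is \cite[Theorem 6.2]{Len} for compactly supported measures,
proved there by counting partitions. We use a Schur complement computation, in
the spirit of \cite{Liu}.

\begin{proposition}
Formula \eqref{orth} holds for all $z\in\C^+$.
\end{proposition}

\begin{proof}
Let $u=F_\nu(z)$, let $c$ be the centered resolvent of $x_1$ at $u$, and let
$h=u(z-x_2)^{-1}\xi_2$. Then $P_1c\xi_1=0$ and $P_2h=\xi_2$, so by \eqref{c1}
$$(z-T)(c\xi_1\otimes h)=(u-x_1)c\xi_1\otimes\xi_2
=(x_1-K_\mu(u))\xi_1\otimes\xi_2 .$$
Adding $(z-T)(\xi_1\otimes\xi_2)=(z-x_1)\xi_1\otimes\xi_2$, we obtain
$$(z-T)(\xi_1\otimes\xi_2+c\xi_1\otimes h)=(z-K_\mu(u))\,\xi_1\otimes\xi_2 .$$
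Apply $(z-T)^{-1}$ and take the scalar product with $\xi_1\otimes\xi_2$. The
result is $1=(z-K_\mu(u))G_{\mu\,\vdash\,\nu}(z)$, which is \eqref{orth}.
\end{proof}

\sect{Expansion of the resolvent}

Let $X_1,X_2\in{\cal A}$ be free self-adjoint random variables with
distributions $\mu_1=\mu$ and $\mu_2=\nu$, and extend the notation by
$X_{j+2}=X_j$ and $\mu_{j+2}=\mu_j$. Fix $z\in\C^+$ and put
$$y=\im z,\qquad R=(z-X_1-X_2)^{-1},\qquad
L_j=\frac{\varphi(RX_j)}{\varphi(R)} .$$
Since $R(X_1+X_2)=zR-1$ and $\varphi(R)=G_{\mu\boxplus\nu}(z)$, we have
\begin{equation}\label{sum}
L_1+L_2=K_{\mu\,\boxplus\,\nu}(z).
\end{equation}
Let $\sigma=\max(\|X_1\|_2,\|X_2\|_2)$, so that $\sigma^2$ is the larger of the
second moments of $\mu$ and $\nu$, and let
\begin{equation}\label{eps}
\varepsilon_m(y)=\frac{2\sigma^3}{y^2}
\left(\frac{\sigma^2}{\sigma^2+y^2}\right)^{m/2}.
\end{equation}
Note that $\varepsilon_m(y)\to0$ as $m\to\infty$, uniformly for $y\geq y_0>0$.

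\begin{lemma}\label{main}
For every $m\geq0$,
$$|L_1-K_{\mu\,\vdash_m\nu}(z)|\leq\varepsilon_m(y)\quad\text{and}\quad
|L_2-K_{\nu\,\vdash_m\mu}(z)|\leq\varepsilon_m(y).$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inequality. Put $n=m+1$ and define
$$k_{n+1}=0,\qquad k_j=K_{\mu_j}(z-k_{j+1}),\quad j=n,\ldots,1.$$
Write $s_j=-\im k_j$. By \eqref{c4} and downward induction, each point
$z-k_{j+1}$ has imaginary part $y+s_{j+1}\geq y$, and $0\leq s_j\leq\sigma^2/y$.
By \eqref{orth} and \eqref{iter}, $k_1=K_{\mu\,\vdash_m\nu}(z)$. Let $c_j$ be
the centered resolvent of $X_j$ at $z-k_{j+1}$.

{\it Step 1: the identity.} Since $R(z-X_j)=1+RX_{j+1}$, equation \eqref{c1}
gives
$$R(X_j-k_j)=R(z-k_{j+1}-X_j)\,c_j=c_j+R(X_{j+1}-k_{j+1})\,c_j .$$
Using this for $j=1,\ldots,n$ in turn, we obtain \eqref{key}:
$$R(X_1-k_1)=c_1+c_2c_1+\ldots+c_n\cdots c_1+Rw,\qquad
w=X_{n+1}c_n\cdots c_1 .$$
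By freeness, the products $c_j\cdots c_1$ are centered. So is $w$, because
$X_{n+1}$ is a scalar plus a centered element. Moreover, $R/\varphi(R)=1+c$,
where $c$ is the centered resolvent of $X_1+X_2$ at $z$. Applying $\varphi$ and
dividing by $\varphi(R)$, we therefore get
\begin{equation}\label{err}
L_1-k_1=\varphi(cw).
\end{equation}

{\it Step 2: the remainder.} We use \eqref{c2}, shift the denominators by one
place and recall that $s_{n+1}=0$ and $0\leq s_j\leq\sigma^2/y$:
\begin{equation}\label{tel}
\prod_{j=1}^n\|c_j\|_2^2=\prod_{j=1}^n\frac{s_j}{y+s_{j+1}}
=\frac{s_1}{y}\prod_{j=2}^n\frac{s_j}{y+s_j}
\leq\frac{\sigma^2}{y^2}\left(\frac{\sigma^2}{\sigma^2+y^2}\right)^{m}.
\end{equation}
Proposition \ref{norm} gives $\|w\|_2\leq\sigma\prod_j\|c_j\|_2$, and
\eqref{c3} gives $\|c^*\|_2=\|c\|_2\leq2\sigma/y$. Hence
$|\varphi(cw)|\leq\|c^*\|_2\|w\|_2\leq\varepsilon_m(y)$.
\end{proof}

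\begin{remark}
When $z$ is near the real axis, an individual factor $\|c_j\|_2$ may well exceed
$1$. The shift of denominators in \eqref{tel} shows that the product is small
nevertheless, and this is why no restriction to large $|z|$ is needed. A similar
use of imaginary parts is classical in the theory of Weyl circles for Jacobi
continued fractions \cite[Chapter 1]{Ak}.
\end{remark}

\sect{The s-free convolution}

In \cite{Len}, the limit of $\mu\vdash_m\nu$ is also described by an operator
model. To recover this description, take for $X_1,X_2$ the canonical free copies
of $x_1,x_2$ on the free product
$({\cal H},\xi)=({\cal H}_1,\xi_1)*({\cal H}_2,\xi_2)$, with
$\varphi=\langle\,\cdot\,\xi,\xi\rangle$ (see \cite{VDN}). Here ${\cal H}$ is
the orthogonal sum of $\C\xi$ and all alternating tensor products of the spaces
${\cal H}_i\ominus\C\xi_i$, and $X_1,X_2$ act at the left end of a tensor.

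Let ${\cal K}$ be the sum of $\C\xi$ and those tensor products whose rightmost
factor is ${\cal H}_1\ominus\C\xi_1$, and let $P$ be the projection onto
$\C\xi$. Then ${\cal K}$ is invariant under $X_1$ and ${\cal K}\ominus\C\xi$ is
invariant under $X_2$. Thus $S=X_1+X_2(1-P)$ defines a bounded self-adjoint
operator on ${\cal K}$.

\begin{definition}
Following \cite[Section 7]{Len}, we call the distribution of $S$ in the state
given by $\xi$ the {\it s-free convolution} $\mu\boxright\nu$. Interchanging the
indices $1$ and $2$ gives $\nu\boxright\mu$.
\end{definition}

The following result contains \cite[Theorem 8.4]{Len}.

\begin{theorem}\label{sfree}
For $z\in\C^+$ we have $K_{\mu\,\boxright\,\nu}(z)=L_1$ and
$K_{\nu\,\boxright\,\mu}(z)=L_2$. Consequently, for all $m\geq0$,
$$|K_{\mu\,\boxright\,\nu}(z)-K_{\mu\,\vdash_m\nu}(z)|
\leq\varepsilon_m(\im z).$$
\end{theorem}

\begin{proof}
Let $\eta=(z-S)^{-1}\xi\in{\cal K}$ and
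$g=\langle\eta,\xi\rangle=G_{\mu\,\boxright\,\nu}(z)$. Since $P\eta=g\xi$, we
have $(z-X_1-X_2)\eta=\xi-gX_2\xi$. Applying $R$ and taking the scalar product
with $\xi$ gives $g=\varphi(R)-g\,\varphi(RX_2)$. Therefore
$$\frac1g=\frac{1+\varphi(RX_2)}{\varphi(R)}
=\frac{\varphi(R(z-X_1))}{\varphi(R)}=z-L_1 .$$
The formula for $L_2$ follows by symmetry, and the estimate is Lemma \ref{main}.
\end{proof}

\sect{Decompositions of the free additive convolution}

We can now prove \eqref{mono} and \eqref{bool}, with an error bound.

\begin{theorem}\label{thm}
Let $\mu,\nu$ be compactly supported probability measures on ${\mathbb R}$, and
let $\varepsilon_m$ be given by \eqref{eps}. For all $z\in\C^+$ and $m\geq0$,
\begin{align}
\big|F_{\mu\,\boxplus\,\nu}(z)-F_\mu(F_{\nu\,\vdash_m\mu}(z))\big|
&\leq2\varepsilon_m(\im z),\label{t1}\\
\big|K_{\mu\,\boxplus\,\nu}(z)-K_{\mu\,\vdash_m\nu}(z)
-K_{\nu\,\vdash_m\mu}(z)\big|&\leq2\varepsilon_m(\im z).\label{t2}
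\end{align}
In particular, \eqref{mono} and \eqref{bool} hold uniformly on every half-plane
$\im z\geq y_0>0$, and hence on compact subsets of $\C^+$.
\end{theorem}

\begin{proof}
Inequality \eqref{t2} follows from \eqref{sum} and Lemma \ref{main}. Next,
$F_\mu(u)=u-K_\mu(u)$ together with \eqref{orth} and \eqref{iter} gives
$$F_\mu(F_{\nu\,\vdash_m\mu}(z))
=z-K_{\nu\,\vdash_m\mu}(z)-K_{\mu\,\vdash_{m+1}\nu}(z),$$
whereas $F_{\mu\boxplus\nu}(z)=z-L_2-L_1$ by \eqref{sum}. Since
$\varepsilon_{m+1}\leq\varepsilon_m$, Lemma \ref{main} gives \eqref{t1}.
\end{proof}

The convolution identities of \cite[Lemmas 9.1 and 9.2]{Len}, which are steps of
the original proof, now come out as consequences.

\begin{corollary}
For compactly supported $\mu$ and $\nu$,
$$\mu\boxplus\nu=(\mu\boxright\nu)\uplus(\nu\boxright\mu)
=\mu\vartriangleright(\nu\boxright\mu)
=\nu\vartriangleright(\mu\boxright\nu).$$
\end{corollary}

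\begin{proof}
Let $m\to\infty$ in Theorem \ref{thm}, using Theorem \ref{sfree} and the
continuity of $F_\mu$ on $\C^+$. For the last equality, interchange $\mu$ and
$\nu$.
\end{proof}

\begin{example}
Let $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$, realized by the two generators
$X_1,X_2$ of ${\mathbb Z}_2*{\mathbb Z}_2$. Then $K_\mu(u)=1/u$, so
$k_j=1/(z-k_{j+1})$ and $c_j=k_jX_j$. The products $c_j\cdots c_1$ in
\eqref{key} are multiples of consecutive vertices on one half of the Cayley
graph, which is a line. The limit $L=L_1=L_2$ satisfies $L=1/(z-L)$, and
$F_{\mu\boxplus\mu}(z)=z-2L=\sqrt{z^2-4}$ is the reciprocal Cauchy transform of
the arcsine law.
\end{example}

\begin{remark}
For probability measures, pointwise convergence of Cauchy transforms on $\C^+$
to that of a probability measure is equivalent to weak convergence. Thus
$\mu\vdash_m\nu$ tends weakly to $\mu\boxright\nu$, and both
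$\mu\vartriangleright(\nu\vdash_m\mu)$ and
$(\mu\vdash_m\nu)\uplus(\nu\vdash_m\mu)$ tend weakly to $\mu\boxplus\nu$.
As in \cite{Len}, we have treated compactly supported measures. For convergence
of the iteration without moment assumptions, which our estimate does not cover,
see \cite{BB,DJW}.
\end{remark}

\end{document}
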